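\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Modified Jacobi-Angelesco polynomials by comparison of zeros]
{The double scaling limit for modified Jacobi-Angelesco polynomials by comparison of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Mehler-Heine formula of Deschout and Kuijlaars for multiple
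orthogonal polynomials on two touching intervals of almost equal length. Markov's monotonicity
principle traps each zero between the corresponding zeros of two M\"obius transforms of classical
Jacobi-Angelesco polynomials, and the formula then follows from the Rodrigues representation.
The error term improves from $\OO(n^{-1/6})$ to $\OO(n^{-1/2})$, and the factors that modify the
weights need only be Lipschitz. For analytic factors we also recover the asymptotics of the
normalizing constant. No Riemann-Hilbert problem is used.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

A Mehler-Heine formula describes a sequence of orthogonal polynomials near an endpoint of the
interval of orthogonality, on the scale of the nearest zeros. For Jacobi polynomials the limit is
a Bessel function \cite[Theorem 8.1.1]{Sz}. Other limits occur for multiple orthogonal polynomials
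when two intervals of orthogonality meet.

The basic example is the family of Jacobi-Angelesco polynomials of Kalyagin \cite{Ka}, which live
on $[a,0]$ and $[0,1]$. For $a=-1$ their limit at the origin was found by Takata \cite{Ta} and
Tulyakov \cite{Tu}, and Van Assche \cite{VA} later gave a short derivation from the Rodrigues
formula. These proofs depend on identities that are special to the classical weights.

Deschout and Kuijlaars \cite{DK} allowed an arbitrary positive analytic factor in each of the two
weights, and let $a$ approach $-1$ at the critical rate. Their proof is a steepest descent
analysis of a $3\times3$ Riemann-Hilbert problem. It requires an equilibrium problem for signed
measures, a new local parametrix on a shrinking disk, and an additional transformation to repair
the matching condition. The same analysis leads to the limiting correlation kernel \cite{DK2},
which is not considered here. We know of no other proof of their theorem.

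In this paper we deduce the theorem from the classical case by an inequality for zeros. The
inequality is Markov's theorem \cite[Theorem 6.12.1]{Sz}, in the version for Angelesco systems due
to Castillo and Gordillo-N\'u\~nez \cite{CG}; see \cite{dS,MM} for earlier results on the
classical weights. The general plan of transferring a local limit from a model weight by
monotonicity is familiar from Lubinsky's work \cite{Lu}, where the monotone quantity is the
Christoffel function. What we add is the choice of comparison weights. A M\"obius map at distance
$\OO(1/n)$ from the identity hardly moves the endpoints, yet it tilts the weight enough to
dominate any fixed Lipschitz factor.

\subsection{The weights and the polynomials}

We fix $\alpha,\beta,\gamma>-1$ and put $\sigma=\alpha+\beta+\gamma$. For $a$ near $-1$ let
$\Delta_1=[a,0]$ and $\Delta_2=[0,1]$. The limiting intervals are $I_1=[-1,0]$ and $I_2=[0,1]$.

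\begin{definition}
For $j=1,2$ let $h_j$ be positive on $I_j$ and analytic in a complex neighborhood of $I_j$.
The modified Jacobi-Angelesco weights are
\begin{equation}\label{weights}
\begin{aligned}
 w_1(x)&=(x-a)^\alpha|x|^\beta h_1(x), && x\in\Delta_1,\\
 w_2(x)&=x^\beta(1-x)^\gamma h_2(x), && x\in\Delta_2.
\end{aligned}
\end{equation}
\end{definition}

We identify a pair of functions $f_1,f_2$ on $\Delta_1,\Delta_2$ with one function $f$ on
$[a,1]$, which may jump at $0$. In particular a pair of weights is written as $w$.

\begin{definition}
Let $w$ be positive and integrable on $(a,0)\cup(0,1)$. Its multiple orthogonal polynomial
$P=P_{n,n}(\,\cdot\,;a)$ is the monic polynomial of degree $2n$ with
\begin{equation}\label{orth}
 \int_{\Delta_j}Pq\,w\,dx=0\qquad\text{whenever }\deg q<n,\quad j=1,2.
\end{equation}
\end{definition}

A non-zero real polynomial that satisfies \eqref{orth} changes sign at least $n$ times inside each
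interval. Hence the linear system for the coefficients of $P$ is non-singular, and the zeros of
$P$ satisfy
\[
 a<x_1<\dots<x_n<0<x_{n+1}<\dots<x_{2n}<1.
\]
We write $P=p_1p_2$, where $p_j$ is the monic factor whose zeros are those in $\Delta_j$.

\subsection{The critical regime}

For $a\neq-1$ the limiting distribution of the zeros has a gap next to the origin, with length of
order $|a+1|^3$. For $a=-1$ there is no gap, and the zeros nearest to the origin are at a distance
of order $n^{-3/2}$; see \cite{Ka,DK}. The two lengths are comparable when
\begin{equation}\label{an}
 a=a_n=-1+\frac{\sqrt2\,\tau}{n^{1/2}},\qquad \tau\in\mathbb R\text{ fixed}.
\end{equation}
This explains the scaling, but the proofs do not use these facts.

\subsection{Main results}

Let $\Gamma_0$ be a contour that comes from $-\infty$ above the negative real axis, passes
clockwise around the origin, and returns to $-\infty$ below the axis. With the principal branch
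of the power, put
\begin{equation}\label{Q}
 Q(z;\tau)=i\int_{\Gamma_0}t^{-\beta-1}
 \exp\Big(-\frac{z^2}{2t^2}+\frac{\tau z}{t}+t\Big)\,dt .
\end{equation}
The following is \cite[Theorem 1.4]{DK} with a smaller error term.

\begin{theorem}\label{main}
For the weights \eqref{weights} and $a_n$ as in \eqref{an}, we have
\begin{equation}\label{MH}
 P_{n,n}\Big(\frac{z}{\sqrt2\,n^{3/2}};a_n\Big)
 =(-1)^nC_n\Big(Q(z;\tau)+\OO(n^{-1/2})\Big)
\end{equation}
as $n\to\infty$, uniformly on compact subsets of $\C$, where
\begin{equation}\label{Cdef}
 C_n=\frac{\Gamma(\beta+1)}{2\pi}\,|P_{n,n}(0;a_n)|>0 .
\end{equation}
The same is true if $h_j$ is only positive and Lipschitz in a real neighborhood of $I_j$.
\end{theorem}

In \cite{DK} the theorem is supplemented by a formula for the constant, and we prove this as well.
To state it, consider the equation
\begin{equation}\label{cubic}
 2\xi^3-3z\xi^2+z=0 .
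\end{equation}
For $z\ne0,\pm1$ its roots are distinct and differ from $0$ and $z$. They define analytic
functions $\xi_0,\xi_1,\xi_2$ on $\Omega=\C\setminus[-1,1]$, which we label so that
\[
 \xi_0(z)\sim \tfrac32z,\qquad \xi_1(z)\to-\tfrac1{\sqrt3},\qquad \xi_2(z)\to\tfrac1{\sqrt3}
 \qquad\text{as }z\to\infty .
\]
For $z>0$ there is exactly one negative root, and it is simple. It provides a continuation of
$\xi_1$ across $(0,1]$. Since $\xi_2(z)=-\xi_1(-z)$, it follows that $\xi_j$ is analytic and
zero-free in $\overline{\C}\setminus I_j$ for $j=1,2$. Let $\Gamma_j$ be a fixed counterclockwise
contour around $I_j$, close to $I_j$, and put
\begin{equation}\label{cj}
 L_j(f)=-\frac1{2\pi i}\oint_{\Gamma_j}f(z)\frac{\xi_j'(z)}{\xi_j(z)}\,dz,
 \qquad c_j=L_j(\log h_j),\qquad j=1,2 .
\end{equation}

\begin{theorem}\label{constant}
For analytic $h_1,h_2$ and every $\eta>0$,
\begin{equation}\label{Cn}
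 C_n=\frac{e^{c_1+c_2}}{\sqrt{3\pi}}\,\frac{2^\beta}{3^{(\alpha+2\beta+\gamma)/2}}\,
 e^{-\tau^2}n^{\beta+\frac12}e^{-\sqrt2\,\tau n^{1/2}}\Big(\frac4{27}\Big)^n
 \Big(1+\OO(n^{\eta-1/2})\Big).
\end{equation}
\end{theorem}

In the variable $\xi=\xi_j(z)$, the number $c_j$ is the counterclockwise integral
$\frac1{2\pi i}\oint\log h_j\,d\xi/\xi$. This is the integral that arises in \cite{DK} from the
Szeg\H{o} functions.

\begin{remark}
The error in \cite{DK} is written as a factor $1+\OO(n^{-1/6})$. On compact sets without zeros of
$Q$, formula \eqref{MH} gives such a factor, with exponent $-1/2$. At a zero of $Q$ a relative
error would force the polynomial to vanish exactly, so there the estimate has to be read
additively, as in \eqref{MH}.
\end{remark}

\begin{remark}
In the arXiv version of \cite{DK} the statement of the theorem has $-\tau z/t$ in the exponent of
\eqref{Q}. This is a misprint: the integral obtained at the end of the proof there, and the
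differential equation given there for $Q$, both correspond to the plus sign. The sign is also
forced by \eqref{sums} below, which gives $Q'(0;\tau)/Q(0;\tau)=\tau/(\beta+1)$.
\end{remark}

\subsection{Overview of the paper}

Section \ref{sec:markov} proves the monotonicity of the zeros. Section \ref{sec:classical} treats
the classical weights and their M\"obius transforms. The two tools are combined in
Section \ref{sec:proof}, which completes the proof of Theorem \ref{main}. Section
\ref{sec:constant} is needed only for the evaluation \eqref{Cn} of the constant.

\section{First tool: monotonicity of the zeros}\label{sec:markov}

Let $f$ be a bounded real function. The zeros that belong to the weight $we^{tf}$ are smooth in
$t$, because they are simple and the coefficients of $P$ solve a non-singular linear system. Let
$v_k(f)$ be the derivative of $x_k$ at $t=0$. Differentiation of \eqref{orth} gives
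\begin{equation}\label{variation}
 \int_{\Delta_j}(\dot P+fP)\,q\,w\,dx=0\quad\text{for }\deg q<n,
 \qquad\text{where }\ \dot P=-P\sum_{k=1}^{2n}\frac{v_k(f)}{x-x_k}.
\end{equation}
These equations determine $\dot P$, so $v_k(f)$ is linear in $f$.

The next result is a case of the theorem of Castillo and Gordillo-N\'u\~nez \cite{CG}. We include
a short proof. It uses an interlacing test polynomial, as theirs does, but no Perron-Frobenius
theory.

\begin{proposition}\label{markov}
If $f$ is non-decreasing on each of $\Delta_1$ and $\Delta_2$, then $v_k(f)\ge0$ for all $k$.
Consequently the $k$th zero for $we^f$ is at least as large as the $k$th zero for $w$.
\end{proposition}

\begin{proof}
Write $\dot P/P=\rho_--\rho_+$, where
\[
 \rho_\pm(x)=\sum_k\frac{\max(\pm v_k(f),0)}{x-x_k},
\]
and suppose that $\rho_-\not\equiv0$. Since its residues are positive, $\rho_-$ has one zero
between any two consecutive poles and no other zeros. At most one of these zeros lies between a
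negative and a positive pole, and it cannot be interior to both intervals. We can therefore choose
$j$ so that the interior of $\Delta_j$ contains $m\ge1$ poles and exactly $m-1$ zeros of $\rho_-$.

Let $r$ be the quotient of monic polynomials with these $m-1$ zeros and $m$ poles. By interlacing,
its residues are positive. The function $\rho_-/r$ has no zeros or poles inside $\Delta_j$ and is
positive at the poles of $r$. Thus $\rho_-r\ge0$ on $\Delta_j$.

The product $Pp_j$ has constant sign on $\Delta_j$. Put $d\mu=|Pp_j|\,w\,dx$ on $\Delta_j$ and take
$q=p_jr$ in \eqref{variation}. We get
\begin{equation}\label{negative}
 \int(f-\rho_+)\,r\,d\mu=-\int\rho_-r\,d\mu<0 .
\end{equation}
On the other hand, for distinct zeros $x_k,x_l\in\Delta_j$ we have by \eqref{orth}
\[
 \int\frac{d\mu}{x-x_k}=0,\qquad \int\frac{d\mu}{(x-x_k)(x-x_l)}=0 .
\]
As $\rho_+$ and $r$ have no common pole, the second identity allows us to delete from the left
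side of \eqref{negative} all terms of $\rho_+$ with a pole in $\Delta_j$. What remains of
$f-\rho_+$ is a non-decreasing function $\varphi$ on $\Delta_j$. By the first identity,
\[
 \int\frac{\varphi(x)}{x-x_k}\,d\mu=\int\frac{\varphi(x)-\varphi(x_k)}{x-x_k}\,d\mu\ge0,
 \qquad x_k\in\Delta_j .
\]
Since $r$ is a positive combination of such fractions $1/(x-x_k)$, this contradicts
\eqref{negative}. The last assertion follows by applying the first to $we^{tf}$ for $0\le t\le1$.
\end{proof}

\section{Second tool: explicitly solvable weights}\label{sec:classical}

\subsection{The Rodrigues formula}

In this subsection the intervals are $[a,0]$ and $[0,b]$ with arbitrary $a<0<b$. Put
\[
 w^0(x)=|x-a|^\alpha|x|^\beta|x-b|^\gamma,\qquad A(x)=x(x-a)(x-b).
\]
The polynomial $P^0$ for this weight is the Jacobi-Angelesco polynomial, and we denote its zeros
by $x_k^0$. It satisfies the classical formula (see \cite[Section 3.5]{VC})
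\begin{equation}\label{rodrigues}
 (2n+\sigma+1)_n\,P^0w^0=\frac{d^n}{dx^n}\big(A^nw^0\big),
\end{equation}
where $(y)_n=y(y+1)\cdots(y+n-1)$. Indeed, the right side is $w^0$ times a polynomial, whose leading
term is found by letting $x\to\infty$, and $n$ integrations by parts give the orthogonality.

Write $(1-x/a)^{n+\alpha}(1-x/b)^{n+\gamma}=\sum_ke_kx^k$ and differentiate term by term in
\eqref{rodrigues}. This gives
\begin{equation}\label{P00}
 P^0(0)=\frac{a^n(\beta+1)_n}{(2n+\sigma+1)_n}
\end{equation}
and, for $|x|<\min(|a|,b)$,
\begin{equation}\label{series}
 \frac{P^0(x)}{P^0(0)}=\Big(1-\frac xa\Big)^{-\alpha}\Big(1-\frac xb\Big)^{-\gamma}
 \sum_{k=0}^\infty e_k\frac{(n+\beta+1)_k}{(\beta+1)_k}\,x^k .
\end{equation}
The coefficient of $x$ in \eqref{series}, and the second term of \eqref{rodrigues} at infinity,
yield
\begin{equation}\label{sums}
\begin{aligned}
 \sum_k\frac1{x_k^0}&=\frac n{\beta+1}
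   \Big(\frac{n+\alpha+\beta+1}{a}+\frac{n+\beta+\gamma+1}{b}\Big),\\
 \sum_kx_k^0&=\frac n{3n+\sigma}\big((2n+\beta+\gamma)\,a+(2n+\alpha+\beta)\,b\big).
\end{aligned}
\end{equation}
The second formula also appears in \cite{MM}. From now on $w^0$, $A$, $P^0$ and $x_k^0$ refer to
$a=a_n$ and $b=1$, and $n$ is large.

\subsection{The double scaling limit for the classical weight}

We follow the computation of Van Assche \cite{VA} for $a=-1$, keeping track of $\tau$ and of the
error.

\begin{lemma}\label{classical}
Uniformly on compact subsets of $\C$,
\[
 \Phi_n(z):=\frac1{P^0(0)}\,P^0\Big(\frac z{\sqrt2\,n^{3/2}}\Big)
 =\frac{\Gamma(\beta+1)}{2\pi}\,Q(z;\tau)+\OO(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $e^{\tau u-u^2/2}=\sum_kd_ku^k$. Insert this series with $u=z/t$ into \eqref{Q}. Hankel's
formula $i\int_{\Gamma_0}t^{-y}e^t\,dt=2\pi/\Gamma(y)$ gives
\begin{equation}\label{Qseries}
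 \frac{\Gamma(\beta+1)}{2\pi}\,Q(z;\tau)=\sum_{k=0}^\infty\frac{d_k}{(\beta+1)_k}\,z^k .
\end{equation}
For $x=u/\sqrt{2n}$ with $u$ bounded, \eqref{an} gives
\[
 (1-x/a_n)(1-x)=1+\frac{\tau u-u^2/2}{n}+\OO(n^{-3/2}).
\]
With $d_{n,k}=e_k(2n)^{-k/2}$ we thus have $\sum_kd_{n,k}u^k=e^{\tau u-u^2/2}+\OO(n^{-1/2})$ on
compact sets. By Cauchy's estimates, for every fixed $R>0$ and uniformly in $k$,
\[
 d_k=\OO(R^{-k}),\qquad d_{n,k}-d_k=\OO(n^{-1/2}R^{-k}).
\]
Formula \eqref{series} now reads
\[
 \Phi_n(z)=\big(1+\OO(n^{-3/2})\big)\sum_{k=0}^\infty d_{n,k}\,\pi_{n,k}\,z^k,
 \qquad \pi_{n,k}=\prod_{i=1}^k\Big(\frac1{\beta+i}+\frac1n\Big).
\]
With $D=1+1/(\beta+1)$ we have $\pi_{n,k}\le D^k$ and $|\pi_{n,k}-1/(\beta+1)_k|\le kD^k/n$.
Hence for $|z|\le R/(2D)$ the last series differs from \eqref{Qseries} by $\OO(n^{-1/2})$.
\end{proof}

\subsection{M\"obius transforms}

The following weights will serve as barriers.

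\begin{lemma}\label{mobius}
Fix $\lambda>0$, and let $x_k^\pm$ be the zeros for the weights
\[
 w^\pm(x)=w^0(x)\Big(1\mp\frac{\lambda x}n\Big)^{-(3n+\sigma+1)},\qquad x\in[a_n,1].
\]
Then
\[
 \sum_k\Big(\frac1{x_k^-}-\frac1{x_k^+}\Big)=\OO(n),\qquad \sum_k(x_k^+-x_k^-)=\OO(1).
\]
\end{lemma}

\begin{proof}
Let $c=\pm\lambda/n$. The increasing map $y=x/(1-cx)$ fixes $0$ and sends $a$ and $1$ to
$\tilde a=a/(1-ca)$ and $\tilde b=1/(1-c)$. Let $\tilde w$ and $\tilde P$ be the classical weight
and polynomial with endpoints $\tilde a,\tilde b$. Then
\[
 \tilde w(y)\,dy=\text{const}\cdot w^0(x)(1-cx)^{-\sigma-2}\,dx .
\]
The polynomials in $y$ of degree at most $m$ are exactly the functions $(1-cx)^{-m}q(x)$ with
$\deg q\le m$. Since $2n+(n-1)+(\sigma+2)=3n+\sigma+1$, the orthogonality relations of $\tilde P$
turn into the relations \eqref{orth} for the polynomial $(1-cx)^{2n}\tilde P(y)$ and the weight
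$w^\pm$. If $y_k$ are the zeros of $\tilde P$, we therefore have
\[
 1/x_k^\pm=1/y_k+c,\qquad x_k^\pm=y_k+\OO(1/n).
\]
Finally $\tilde a=a+\OO(1/n)$ and $\tilde b=1+\OO(1/n)$, so \eqref{sums} gives
$\sum1/y_k=\sum1/x_k^0+\OO(n)$ and $\sum y_k=\sum x_k^0+\OO(1)$ for both signs of $c$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Trapping the zeros}

\begin{proposition}\label{trap}
Fix $\lambda>0$. Let $x_k$ be the zeros for a weight $w=w^0e^g$, where $g$ has Lipschitz constant
at most $\lambda$ on each of $\Delta_1$ and $\Delta_2$. Then, uniformly in $g$,
\begin{equation}\label{l1}
 \sum_k\Big|\frac1{x_k}-\frac1{x_k^0}\Big|=\OO(n),\qquad \sum_k|x_k-x_k^0|=\OO(1).
\end{equation}
\end{proposition}

\begin{proof}
The derivative of $\log(w^\pm/w^0)$ tends uniformly to $\pm3\lambda$. For large $n$ the functions
$\log(w^+/w)$ and $\log(w/w^-)$ are therefore increasing on each interval, and
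Proposition \ref{markov} gives
\[
 x_k^-\le x_k\le x_k^+,\qquad k=1,\dots,2n .
\]
The case $g=0$ shows that $x_k^0$ lies between the same bounds. Since $x_k^-$ and $x_k^+$ have the
same sign, the sums in \eqref{l1} are bounded term by term by those in Lemma \ref{mobius}.
\end{proof}

The proposition applies to the weights \eqref{weights}, for which
\begin{equation}\label{g}
 g_1(x)=\log h_1(x)-\gamma\log(1-x),\qquad g_2(x)=\log h_2(x)-\alpha\log(x-a_n).
\end{equation}
These functions are Lipschitz on $\Delta_1$ and $\Delta_2$ respectively, uniformly in $n$.

\subsection{From the zeros to the polynomial}

Put $u_k=1/(\sqrt2\,n^{3/2}x_k)$ and $u_k^0=1/(\sqrt2\,n^{3/2}x_k^0)$, so that
\[
 \frac1{P(0)}\,P\Big(\frac z{\sqrt2\,n^{3/2}}\Big)=\prod_k(1-zu_k),
 \qquad \Phi_n(z)=\prod_k(1-zu_k^0).
\]
By \eqref{l1} we have $\sum_k|u_k-u_k^0|=\OO(n^{-1/2})$. By Lemma \ref{classical} the sums
\[
 \sum_ku_k^0=-\Phi_n'(0),\qquad \sum_k(u_k^0)^2=\Phi_n'(0)^2-\Phi_n''(0)
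\]
are bounded. Hence $\sum t_k$ and $\sum t_k^2$, and with them each $t_k$, are uniformly bounded for
$t$ on the segment from $u^0$ to $u$ in $\mathbb R^{2n}$. From the inequality
$|1-y|^2\le\exp(-2\re y+|y|^2)$ we obtain on this segment
\[
 \Big|\frac{\partial}{\partial t_l}\prod_k(1-zt_k)\Big|
 \le|z|\exp\Big(-\re z\sum_{k\ne l}t_k+\frac{|z|^2}2\sum_{k\neq l}t_k^2\Big)=\OO(1),
\]
uniformly in $l$ and for $z$ in a compact set. Integration along the segment gives
\[
 \prod_k(1-zu_k)=\Phi_n(z)+\OO(n^{-1/2})
 =\frac{\Gamma(\beta+1)}{2\pi}\,Q(z;\tau)+\OO(n^{-1/2}).
\]
Since $P(0)=\prod_k x_k$ has the sign $(-1)^n$, this is \eqref{MH}. Theorem \ref{main} is proved.
\qed

\section{Proof of Theorem \ref{constant}}\label{sec:constant}

We have to find $P(0)/P^0(0)$. To this end we deform the weight and compute the derivative of
$\log|P(0)|$ from three linear identities. The first is a form of the duality between multiple
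orthogonal polynomials of types I and II \cite{VGK}. The other two come from integration by parts,
and they play the role of the loop equations of random matrix theory \cite{Jo}.

\subsection{Deformation of the weight}

Let $g$ be given by \eqref{g}, or let $g=0$. Fix one $\lambda$ with $|g'|\le\lambda-1$ in both
cases and for all large $n$, and put $\chi(x)=g(x)+\lambda x$. Then $\chi'\ge1$. In this section
$P$ and $x_k$ belong to the weight
\[
 w=w^0e^{G},\qquad G(x)=-\lambda x+s\chi(x),\qquad 0\le s\le1,
\]
and all estimates are uniform in $s$. Since $|G'|\le\lambda$, Proposition \ref{trap} applies. With
\eqref{sums} it gives
\begin{equation}\label{recip}
 -\frac{P'(0)}{P(0)}=\sum_k\frac1{x_k}=\OO(n^{3/2}).
\end{equation}

By Proposition \ref{markov}, $dx_k/ds=v_k(\chi)\ge0$. We measure errors by the quantity
\[
 M=M(n,s)=n^{1/2}+\sum_k\frac{v_k(\chi)}{|x_k|}.
\]
The inequality $1/|x|\le n^{1/2}+n^{-1/2}x^{-2}$ and \eqref{l1} show that
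\begin{equation}\label{M}
 \int_0^1M\,ds\le n^{1/2}+\Big[n^{1/2}\sum_kx_k-n^{-1/2}\sum_k\frac1{x_k}\Big]_{s=0}^{s=1}
 =\OO(n^{1/2}).
\end{equation}

There is a unique pair $B=(B_1,B_2)$ of polynomials of degree less than $n$ such that
\begin{equation}\label{dual}
 \int_a^1qB\,w\,dx=\frac{q(0)}{P(0)}\qquad\text{whenever }\deg q<2n,
\end{equation}
because the matrix of this system is the transpose of the one for $P$. Define
\[
 \nu(f)=\int_a^1fPB\,w\,dx .
\]
Taking $q=B_j$ in \eqref{variation} and $q=\dot P$ in \eqref{dual}, we find for real $f$ that
$\nu(f)=-\sum_kv_k(f)/x_k$. In particular
\begin{equation}\label{derivative}
 \frac d{ds}\log|P(0)|=-\nu(\chi).
\end{equation}
If $|f'|\le1$ on each interval, then $\chi\pm f$ is non-decreasing on each interval, and so
$|v_k(f)|\le v_k(\chi)$. Therefore
\begin{equation}\label{apriori}
 |\nu(f)|\le M\sup|f'| .
\end{equation}
Here $f$ may jump at $0$. Multiplying by a phase and taking real parts extends \eqref{apriori} to
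complex $f$.

\subsection{Functions of the second kind}

Write $\Ca[f](z)=\int_a^1\frac{f(x)}{z-x}\,dx$, and let $w_j$ be $w$ on $\Delta_j$ and $0$
elsewhere. Put
\[
 R_0=P,\qquad R_1=\Ca[Pw_1],\qquad R_2=\Ca[Pw_2],\qquad
 Z_j=\frac{R_j'}{nR_j},\qquad \zeta_j=\frac1{\xi_j-z}.
\]
By \eqref{cubic}, the functions $\zeta_0,\zeta_1,\zeta_2$ are the three distinct roots in $\Omega$ of
\begin{equation}\label{zeta}
 (z^3-z)\zeta^3-3z\zeta-2=0 .
\end{equation}
Their sum is zero. At infinity $\zeta_0\sim2/z$, and
$\zeta_j=-1/z-\xi_j(\infty)/z^2+\OO(z^{-3})$ for $j=1,2$.

The next lemma is a quantitative form of the zero distribution found in \cite{Ka}.

\begin{lemma}\label{weak}
For $j=1,2$ we have $Z_j=\OO(1)$ on compact subsets of $\C\setminus I_j$. For $j=0,1,2$ we have
$Z_j=\zeta_j+\OO(n^{-1/2})$ on compact subsets of $\Omega$.
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$. By orthogonality $p_jR_j=\Ca[p_jPw_j]$, which is a constant times the Cauchy
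transform of a probability measure on $\Delta_j$. On a compact subset of $\C\setminus I_j$ such
transforms are uniformly bounded above and away from zero. Hence on such a set
\begin{equation}\label{Zj}
 Z_j(z)=-\frac1n\sum_{x_k\in\Delta_j}\frac1{z-x_k}+\OO(1/n).
\end{equation}
This proves the first claim, and it gives $Z_0=-Z_1-Z_2+\OO(1/n)$ on compact subsets of $\Omega$.
Formula \eqref{Zj} also holds for the weight $w^0$. By \eqref{l1} it is thus enough to prove the
second claim for $w=w^0$ and $j=1,2$.

In that case put $J_m(z)=\int_{\Delta_j}A(x)^nw^0(x)(x-z)^{-n-1-m}\,dx$. By \eqref{rodrigues} and
integration by parts, $R_j$ is a constant multiple of $J_0$. Since $J_m'=(n+1+m)J_{m+1}$, and $Z_j$
and its derivatives are locally bounded, we have $J_m/J_0=Z_j^m+\OO(1/n)$ for $m\le3$. Now
\[
 0=\frac1n\int_{\Delta_j}\frac d{dx}\,\frac{A^{n+1}w^0}{(x-z)^{n+3}}\,dx
 =\int_{\Delta_j}\frac{A^nw^0}{(x-z)^{n+4}}\Big((x-z)A'(x)-A(x)+\frac{T(x-z)}n\Big)dx,
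\]
where $T$ is a polynomial of degree at most three with locally bounded coefficients. Moreover
\[
 (x-z)A'(x)-A(x)=-A(z)+\tfrac12A''(z)(x-z)^2+2(x-z)^3 .
\]
Dividing by $J_0$ and using \eqref{an}, we obtain
\begin{equation}\label{approx}
 (z^3-z)Z_j^3-3zZ_j-2=\OO(n^{-1/2}).
\end{equation}
By \eqref{Zj} and weak compactness, every subsequence of $Z_j$ has a further subsequence that
converges locally uniformly to $-\int d\mu(x)/(z-x)$, for some probability measure $\mu$ on $I_j$.
The limit solves \eqref{zeta}. Its expansion at infinity and the sign of $\int x\,d\mu$ identify it
as $\zeta_j$. Thus $Z_j\to\zeta_j$, and \eqref{approx} gives the rate because the roots of
\eqref{zeta} are simple.
\end{proof}

\subsection{Three linear identities}

Define
\[
 B_0(z)=\frac1{zP(0)}-\Ca[Bw](z),\qquad F_j=B_jR_j\quad(j=0,1,2).
\]
At infinity, \eqref{dual} gives $B_0=\OO(z^{-2n-1})$. For $j=1,2$, \eqref{orth} gives
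$R_j=\OO(z^{-n-1})$, hence $F_j=\OO(z^{-2})$, and it also gives $F_j=\Ca[PB_jw_j]$. By
\eqref{apriori} and Lemma \ref{weak} we then have, on compact subsets of $\C\setminus I_j$,
\begin{equation}\label{Fbound}
 F_j=\OO(M),\qquad B_j'R_j=F_j'-nZ_jF_j=\OO(nM),\qquad j=1,2 .
\end{equation}

\begin{lemma}\label{system}
There is a number $\kappa=\kappa(n,s)$ such that, on compact subsets of $\Omega$,
\begin{equation}\label{three}
 \sum_{j=0}^2F_j=\frac1z,\qquad
 \sum_{j=0}^2Z_jF_j=\frac{2z+\kappa}{A(z)}+\OO\Big(\frac Mn\Big),\qquad
 \sum_{j=0}^2Z_j^2F_j=\frac4{A(z)}+\OO\Big(\frac Mn\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=Aw'/w=\ell_0+AG'$, where $\ell_0=A(w^0)'/w^0$ is one and the same polynomial on both
intervals. We claim that
\begin{align}
 \sum_jB_jR_j&=\frac1z,\label{id0}\\
 A\sum_jB_jR_j'&=2nz+n\kappa+\Ca[\ell PBw],\label{id1}\\
 A\sum_jB_j'R_j'&=-2n(2n+1)-\frac{aP'(0)}{zP(0)}+\Ca[\ell(PB'-P'B)w].\label{id2}
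\end{align}
Let $\equiv$ denote equality up to a polynomial. Then $q\,\Ca[f]\equiv\Ca[qf]$ for every
polynomial $q$. Also $A\,\Ca[f]'\equiv\Ca[Af']$ for $f=Pw_j$ and $f=Bw$, by integration by parts,
because $Af$ vanishes at $a$, $0$ and $1$. By these two rules the left sides of
\eqref{id0}--\eqref{id2} are equivalent to
\begin{gather*}
 \frac1z+\Ca[BPw-PBw],\qquad \Ca[AB(Pw)'-AP'Bw],\\
 -\frac{aP'(0)}{zP(0)}+\Ca[AB'(Pw)'-AP'(Bw)'],
\end{gather*}
respectively. This proves the identities up to polynomials, and the polynomials are found at
infinity. The left side of \eqref{id0} tends to $0$, so \eqref{id0} holds and $B_0\sim z^{-2n-1}$.
The left sides of \eqref{id1} and \eqref{id2} are then $2nz+\OO(1)$ and $-2n(2n+1)+\OO(1/z)$ as
$z\to\infty$. The claim follows.

The first two formulas in \eqref{three} follow from \eqref{id0}, \eqref{id1} and \eqref{apriori}.
By \eqref{id0} we also have $F_0=\OO(M)$, and so
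\[
 B_j'R_j'=nZ_j(F_j'-nZ_jF_j)=-n^2Z_j^2F_j+\OO(nM),\qquad j=0,1,2 .
\]
In view of \eqref{recip} and $M\ge n^{1/2}$, the third formula will follow once we show that the
Cauchy transform in \eqref{id2} is $\OO(nM)$.

Let $f=(f_1,f_2)$, where $f_j$ is analytic and uniformly bounded in a fixed neighborhood of $I_j$.
Integrating around $I_j$ inside that neighborhood and using \eqref{Fbound}, we get
\begin{equation}\label{e1}
 \int_a^1fPB'w\,dx=\sum_{j=1}^2\frac1{2\pi i}\oint f_jB_j'R_j\,dz=\OO(nM).
\end{equation}
Integration by parts, \eqref{apriori} and \eqref{e1} then give
\begin{equation}\label{e2}
 \int_a^1AfP'Bw\,dx=-\nu\big((Af)'+\ell f\big)-\int_a^1AfPB'w\,dx=\OO(nM).
\end{equation}
If in addition $f_1=f_2$ near $0$, then $P'=\sum_kP/(x-x_k)$ together with \eqref{dual},
\eqref{apriori} and \eqref{recip} gives
\begin{equation}\label{e3}
 \int_a^1fP'Bw\,dx=\sum_k\nu\Big(\frac{f(x)-f(x_k)}{x-x_k}\Big)-\sum_k\frac{f(x_k)}{x_k}=\OO(nM).
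\end{equation}
Here we used that the last sum equals $f(0)\sum_k1/x_k+\OO(n)$. It remains to apply \eqref{e1} to
$\ell(x)/(z-x)$, \eqref{e2} to $G'(x)/(z-x)$, and \eqref{e3} to $\ell_0(x)/(z-x)$.
\end{proof}

\begin{lemma}\label{solution}
For every $\eta>0$ and $j=1,2$ we have $F_j=\xi_j'/\xi_j+\OO(n^{\eta-1}M)$ on $\Gamma_j$.
\end{lemma}

\begin{proof}
For $z\in\Omega$ and $m=0,1,2$, the rational function
\[
 \xi\mapsto\frac{3\xi^2-1}{\xi\,(\xi-z)^m\,(2\xi^3-3z\xi^2+z)}
\]
has residue $\zeta_j^m\xi_j'/\xi_j$ at $\xi_j$, and its finite residues add up to zero. Computing
those at $0$ and $z$, we find
\[
 \sum_j\frac{\xi_j'}{\xi_j}=\frac1z,\qquad
 \sum_j\zeta_j\frac{\xi_j'}{\xi_j}=\frac{2z}{z^3-z},\qquad
 \sum_j\zeta_j^2\frac{\xi_j'}{\xi_j}=\frac4{z^3-z}.
\]
Compare this with the Vandermonde system \eqref{three}. By Lemma \ref{weak}, and since
$A(z)=z^3-z+\OO(n^{-1/2})$ and $n^{-1/2}\le M/n$, we obtain on compact subsets of $\Omega$
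\[
 F_j=\frac{\xi_j'}{\xi_j}+\kappa\big(\theta_j+\OO(n^{-1/2})\big)+\OO\Big(\frac Mn\Big),
 \qquad \theta_j=\frac{\zeta_j}{(z^3-z)\prod_{i\ne j}(\zeta_j-\zeta_i)} .
\]
At infinity $F_1$ and $\xi_1'/\xi_1$ are $\OO(z^{-2})$, whereas $\theta_1\sim\sqrt3/(6z)$.
Integration over $|z|=2$ therefore gives $\kappa=\OO(M/n)$. Thus $E_j=F_j-\xi_j'/\xi_j$ is
$\OO(M/n)$ on compact subsets of $\Omega$.

The contour $\Gamma_j$ leaves $\Omega$ where it crosses the other interval. However, by
\eqref{Fbound}, $E_j$ is analytic and $\OO(M)$ in a fixed neighborhood of $\Gamma_j$. Consider a
circle of small fixed radius around any point of $\Gamma_j$. If $\delta>0$ is small enough,
independently of the center, then at most a fraction $\eta$ of the circle lies in the strip
$|\im z|<\delta$. On that part $nE_j/M=\OO(n)$, and on the rest $nE_j/M=\OO(1)$. Since $\log|E_j|$ is
subharmonic, $nE_j/M=\OO(n^\eta)$ at the center.
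\end{proof}

\subsection{Conclusion of the proof}

Write $L(f)=L_1(f_1)+L_2(f_2)$, see \eqref{cj}. By \eqref{derivative}, Cauchy's formula and
Lemma \ref{solution},
\[
 \frac d{ds}\log|P(0)|=-\sum_{j=1}^2\frac1{2\pi i}\oint_{\Gamma_j}\chi_jF_j\,dz
 =L(g)+L(\lambda x)+\OO(n^{\eta-1}M).
\]
We integrate over $0\le s\le1$ and use \eqref{M}, once for $g$ as in \eqref{g} and once for $g=0$.
Both paths start at the weight $w^0e^{-\lambda x}$, so subtraction gives
\begin{equation}\label{ratio}
 \log\frac{P_{n,n}(0;a_n)}{P^0(0)}=L(g)+\OO(n^{\eta-1/2}).
\end{equation}

At $z=-1$ equation \eqref{cubic} reads $(\xi+1)^2(2\xi-1)=0$, so $\xi_2(-1)=1/2$. Integrating by
parts and taking the residue outside $\Gamma_2$, we find
\[
 L_2\big(\log(1+z)\big)=\frac1{2\pi i}\oint_{\Gamma_2}
 \log\frac{\xi_2(z)}{\xi_2(\infty)}\,\frac{dz}{1+z}
 =-\log\frac{\xi_2(-1)}{\xi_2(\infty)}=\log\frac2{\sqrt3}.
\]
By symmetry $L_1(\log(1-z))$ has the same value. Hence \eqref{g} gives
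\begin{equation}\label{Lg}
 L(g)=c_1+c_2-(\alpha+\gamma)\log\frac2{\sqrt3}+\OO(n^{-1/2}).
\end{equation}
Finally $|a_n|^n=\exp(-\sqrt2\,\tau n^{1/2}-\tau^2+\OO(n^{-1/2}))$, and Stirling's formula in
\eqref{P00} yields
\begin{equation}\label{stirling}
 \frac{\Gamma(\beta+1)}{2\pi}\,|P^0(0)|
 =\frac1{\sqrt{3\pi}}\Big(\frac23\Big)^{\sigma}e^{-\tau^2}n^{\beta+\frac12}
 e^{-\sqrt2\,\tau n^{1/2}}\Big(\frac4{27}\Big)^n\big(1+\OO(n^{-1/2})\big).
\end{equation}
Inserting \eqref{ratio}, \eqref{Lg} and \eqref{stirling} into \eqref{Cdef} gives \eqref{Cn}.
Theorem \ref{constant} is proved. \qed

\end{document}
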